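\documentclass[12pt]{article}
\usepackage{times}
\usepackage{amsmath,amssymb}
\usepackage{theorem}
\theorembodyfont{\upshape}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{formula}[theorem]{Formula}
\newtheorem{corollary}{Corollary}[theorem]

\newcommand{\defeq}{\stackrel{\rm def}{=}}
\newcommand{\pf}{\noindent{\it Proof.} }
\newcommand{\done}{\hbox{}\hfill$\blacksquare$\medskip}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\Arg}{\operatorname{Arg}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{\bf On Elimination Order Probabilities in the Multiplayer Gambler's
Ruin Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The order of elimination in a fair gambler's ruin game with several players
is studied. For three players with total fortune $N$, Diaconis and Ethier
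conjectured that multiplying all fortunes by an integer changes the
probability of any order by less than $0.0004$, and by $O(N^{-4})$ if each
player holds a positive share of the total. Both statements are proved. The
best constant, $0.000383\ldots$, is found in closed form, and the coefficient
of $N^{-4}$ is expressed through equianharmonic elliptic functions. The proof
rests on the fact that the Brownian limit is, up to linear terms, a harmonic
conjugate of Watts's percolation crossing function in an equilateral
triangle. For four or more players, the rate of convergence to the Brownian
limit is shown to be exactly $N^{-2}$.
\end{abstract}

\section{Introduction}

In the gambler's ruin game, $k$ players begin with positive integer fortunes
$x=(x_1,\dots,x_k)$, of total $N$. At each turn two surviving players are
picked uniformly at random, and a fair coin decides which of them pays the
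other one unit. A player whose fortune reaches zero is eliminated. By a
martingale argument, player $i$ wins with probability $x_i/N$. The order in
which the others are eliminated is much harder to analyze. Let $P_x(\tau)$ be
the probability of the order $\tau=\tau_1\cdots\tau_k$, where $\tau_1$ is
ruined first and $\tau_k$ wins. These probabilities determine, for instance,
a fair division of the prizes in an interrupted poker tournament~\cite{DE}.

The fortunes perform a random walk in the regular simplex
$\Sigma_N\defeq\{x\in\mathbb{R}^k: x_i>0,\ \sum x_i=N\}$. Replacing the walk
by Brownian motion gives probabilities $Q_x(\tau)$, defined recursively. If
$k=2$, then $Q_x(\tau)=P_x(\tau)=x_{\tau_2}/N$. If $k\ge3$, then $Q_x(\tau)$
is the bounded harmonic function on $\Sigma_N$ that equals the
$(k-1)$-player probability of $\tau_2\cdots\tau_k$ on the open facet
$x_{\tau_1}=0$, and zero on the other open facets. It depends only on $x/N$.
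The three-player Brownian problem was posed by Cover~\cite{Cover}, and was
treated by conformal mapping by Hajek~\cite{Hajek} and Ferguson~\cite{Ferguson}.

Diaconis and Ethier~\cite{DE} computed $P_x(\tau)$ for three players, and
found that it is remarkably insensitive to the monetary unit. Their
Conjecture~4.2 asserts that the difference $|P_x(\tau)-P_{nx}(\tau)|$, for
integers $n\ge2$, is always less than $0.0004$, and that it is $O(N^{-4})$ if
the proportions $x_i/N$ are bounded away from zero. Denisov and
Wachtel~\cite{DW} obtained the rate $O(N^{-3})$ from estimates on Green's
functions in truncated cones, and left open which exponent is correct.
Two-sided estimates of ruin probabilities, up to constant factors, are due to
Diaconis, Houston-Edwards and Saloff-Coste~\cite{DHS} for three players, and
to O'Connor and Saloff-Coste~\cite{OS} for four.

The idea we use comes from percolation. Maier~\cite{Maier} pulled back the
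crossing formulas of critical percolation to an equilateral triangle, by the
inverse of a Schwarz triangle map, and found that they can then be written in
terms of Weierstrass functions with a triangular period lattice. In
particular, Watts's crossing probability~\cite{Watts} becomes a multiple of
$\log\sigma$ plus a linear function. It turns out that $Q_x(\tau)$, for three
players, is a multiple of $\Im\log\sigma$ plus a linear function. The
addition theorem for $\sigma$ then evaluates its {\em lattice\/} Laplacian
exactly. The result is the argument of an inverse Schwarz function, shifted
by a constant, and is therefore a harmonic measure.

In this paper we use this identity to prove both parts of the conjecture, in
sharp form. Let $B,C$ be the initial fortunes of the two players who lose in
the order $\tau$. We show that
\[
|P_x(\tau)-P_{nx}(\tau)|\le\frac{1}{25\,(B^2+BC+C^2)^2},
\]
and that the supremum of the left-hand side, over all $x$, $\tau$ and $n$, is
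\begin{equation}
\label{eq:eps}
\varepsilon_*\defeq\frac{121}{6}-\frac{36\sqrt3}{\pi}
-\frac3\pi\arctan\frac{\sqrt3}{5}=0.000383\ldots
\end{equation}
We also derive an exact formula for $P_x(\tau)$, and from it the coefficient
of $N^{-4}$ in $P_x(\tau)-Q_x(\tau)$. This coefficient is nonzero unless
$B=C$, in which case the Brownian approximation is exact.

The fourth-order rate is special to three players. For every $k\ge4$, we show
that $|P_x(\tau)-Q_x(\tau)|$ is at most a constant times the inverse square
of the sum of the two smallest fortunes, and that the resulting rate $N^{-2}$
cannot be improved on any open set of proportions. To our knowledge, no rate
had been established for $k\ge4$.

Unlike the approach of Ref.~\cite{DW}, ours uses no Green's function
estimates. Its other ingredients are classical. Bounding a discretization
error by a supersolution is Gerschgorin's method, and it is well known that
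the triangular-lattice Laplacian is fourth-order accurate on {\em smooth\/}
harmonic functions (see Ref.~\cite{FW}). The difficulty here is that the
boundary values jump at a corner. We also use the method of images, and
integrals of discrete exponentials of the kind employed by
Kenyon~\cite{Kenyon}.

Section~\ref{sec:formulas} derives two explicit ruin formulas.
Section~\ref{sec:maps} contains the harmonic measure identity and two lemmas
on the lattice Laplacian. The three-player results are proved in
Section~\ref{sec:three}, and those for more players in
Section~\ref{sec:more}. The facts needed about elliptic functions are
collected in an appendix.

\section{Ruin Formulas}
\label{sec:formulas}

Until Section~\ref{sec:more} there are three players, with fortunes $A,B,C$.
After relabeling, it suffices to treat the order $231$. Let
\[
\rho\defeq e^{i\pi/3},\qquad z=re^{i\varphi}\defeq B+C\rho,
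\qquad\text{so that}\quad r^2=B^2+BC+C^2 .
\]
This identifies $\Sigma_N$ with the open equilateral triangle $T_N$ having
vertices $0,N,N\rho$. Points of $\mathbb{Z}[\rho]$ will be called lattice
points. Until the first elimination, $z$ performs a simple random walk on
them, with generator
\[
Df(z)\defeq\frac16\sum_{j=0}^5 f(z+\rho^j)-f(z).
\]
No vertex of $T_N$ is adjacent to a lattice point in its interior.

Write $p_N(z)\defeq P_{A,B,C}(231)$ and $q_N(z)\defeq Q_{A,B,C}(231)$. Both
have boundary values $A/N$ on the side $B=0$, and zero on the other two
sides. In $T_N$, we have $Dp_N=0$, while $q_N$ is harmonic. The reflection
$z^*\defeq\rho\bar z$ interchanges $B$ and $C$. Comparing boundary values
gives
\begin{equation}
\label{eq:sym}
p_N(z)+p_N(z^*)=q_N(z)+q_N(z^*)=A/N .
\end{equation}

Throughout, $\sigma,\zeta,\wp$ are the Weierstrass functions of the period
lattice $\cL\defeq(1+\rho)\mathbb{Z}[\rho]$. On
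$\overline{T_1}\setminus\{0\}$, $\arg\sigma$ denotes the continuous branch
that vanishes on $(0,1]$. The principal argument is denoted $\Arg$.

\begin{formula}[{\rm Brownian limit; cf.\ Hajek~\cite{Hajek}, Maier~\cite{Maier}}]
\label{form:1}
\[
q_N(z)=\frac3\pi\arg\sigma(z/N)-\frac CN .
\]
\end{formula}

\pf
Put $w=z/N$. The function $\sigma(w)/w$ has no zeros on $\overline{T_1}$, so
the right-hand side is bounded and harmonic. By the symmetries of $\sigma$,
the quotient $\sigma(w)/w$ is real, hence positive, on $[0,1]$ and on
$[0,\rho]$. So $\arg\sigma$ equals $0$ and $\pi/3$ on these sides, and the
boundary values there are $0$ and $1-C/N=A/N$, as required.

On the third side, $w-\lambda=-\rho\bar w$ with $\lambda=1+\rho$. By
(\ref{eq:quasi}),
\[
\sigma(w)=-e^{\eta(\lambda)(w-\lambda/2)}\sigma(-\rho\bar w)
=\rho\,e^{\eta(\lambda)(w-\lambda/2)}\,\overline{\sigma(w)} .
\]
Hence $\arg\sigma$ is an affine function along this side. Its values at the
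ends are $0$ and $\pi/3$, so $(3/\pi)\arg\sigma=C/N$ there.
\done

As $N\to\infty$ with $z$ fixed, $q_N(z)$ tends to
$q_\infty(z)\defeq3\varphi/\pi$. The walk almost surely leaves the wedge
$B,C>0$, so $p_N(z)$ tends to the probability $p_\infty(z)$ that it leaves
through the side $B=0$. This limit describes a game in which player~1 is
infinitely rich. Define
\[
X(s)\defeq\frac{(1-s)(1+\rho^2s)}{(1+s)(1-\rho^2s)},\qquad
V(z)\defeq-\Im\frac{\bar z}{z^5}=\frac{\sin6\varphi}{r^4}.
\]

\begin{formula}[{\rm One infinitely rich player}]
\label{form:2}
For integers $B,C\ge0$, not both zero,
\begin{equation}
\label{eq:integral}
p_\infty(z)=\frac12-\frac3\pi\int_0^1
\Im\Bigl[X(s)^B\,\overline{X(s)}^{\,C}\Bigr]\,
\frac{1+s^6}{1-s^6}\,\frac{ds}{s}.
\end{equation}
Moreover, uniformly in $\varphi$,
\begin{equation}
\label{eq:asym}
p_\infty(z)=\frac{3\varphi}{\pi}+\frac{V(z)}{10\pi}+O(r^{-6}).
\end{equation}
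\end{formula}

\pf
Call the right-hand side of (\ref{eq:integral}) $f(z)$. The integral
converges because $X(0)=1$ and $X(1)=0$. We check that $Df=0$, that $f$ has
the right boundary values, and that $f$ satisfies (\ref{eq:asym}). The last
property makes $f$ bounded, so that $f=p_\infty$ by optional stopping.

Let $t_j=(1+\rho^{2j}s)/(1-\rho^{2j}s)$ for $j=0,1,2$. For real $s$, we have
$X=t_1/t_0$ and $\overline X=t_2/t_0$. Summing geometric series gives
\[
\sum t_j=3\,\frac{1+s^3}{1-s^3},\qquad
\sum t_j^{-1}=3\,\frac{1-s^3}{1+s^3}.
\]
Thus $\sum_{i\ne j}t_i/t_j=6$. This says that $D$ annihilates
$X^B\overline X^{\,C}$, so $Df=0$ for $B,C\ge1$.

Next let $C=0$. The form $X^B(1+s^6)(1-s^6)^{-1}ds/s$ is holomorphic on the
sector $0<|s|\le1$, $0\le\arg s\le\pi/6$. It is real along the unit circle,
where the $t_j$ are imaginary. It is also real along the ray $\arg s=\pi/6$,
where $X=|1-s|^2/|1+s|^2$. Deform the path $[\delta,1]$ into the other three
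sides of the sector truncated at $|s|=\delta$. Only the small arc contributes
to the imaginary part, and its contribution tends to $\pi/6$ as $\delta\to0$.
So $f=0$ when $C=0$. By conjugation, $f=1$ when $B=0$.

Finally, $\log X=2\sum_{m\ \rm odd}(\rho^{2m}-1)s^m/m$. Put
$\xi=2\sqrt3\,e^{-i\pi/6}z$, so that $\Re\xi=3(B+C)\ge3r$. For
$0<s\le r^{-1/2}$ and $r$ large,
\[
X^B\overline X^{\,C}\,\frac{1+s^6}{1-s^6}
=e^{-\xi s}\Bigl[1-\frac{\bar\xi s^5}{5}+O(s^6+rs^7+r^2s^{10})\Bigr].
\]
The range $s\ge r^{-1/2}$ contributes less than any power of $1/r$, since
$|X|\le1-s$. Using $\int_0^\infty\Im e^{-\xi s}\,ds/s=-\arg\xi$, we obtain
\[
f=\frac12+\frac3\pi\arg\xi+\frac{72}{5\pi}\Im\frac{\bar\xi}{\xi^5}+O(r^{-6}).
\]
This is (\ref{eq:asym}), because $\arg\xi=\varphi-\pi/6$ and
$\bar\xi/\xi^5=-\bar z/(144z^5)$.
\done

\begin{corollary}
\label{cor:value}
$p_\infty(2+\rho)-q_\infty(2+\rho)=\varepsilon_*$.
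\end{corollary}

\pf
Substitute $t=(1-s)/(1+s)$ in (\ref{eq:integral}), and put $v=3+t^2$. Then
$|X|^2=t^2(1+3t^2)/v$ and $\Im X=\sqrt3\,t(1-t^2)/v$. For $(B,C)=(2,1)$, the
integral becomes
\begin{align*}
\sqrt3\int_0^1\frac{t^2(1+15t^2+15t^4+t^6)}{v^3}\,dt
&=\sqrt3\int_0^1\Bigl(v+3-\frac{66}{v}+\frac{208}{v^2}-\frac{192}{v^3}\Bigr)dt\\
&=12\sqrt3-\frac{59\pi}{9}.
\end{align*}
Here we used that $v^{-1},v^{-2},v^{-3}$ have integrals $I$, $1/24+I/6$ and
$1/64+I/24$, where $I=\pi/(6\sqrt3)$. So
$p_\infty(2+\rho)=121/6-36\sqrt3/\pi$. Also
$\arg(2+\rho)=\arctan(\sqrt3/5)$.
\done

\section{Conformal Maps and Difference Equations}
\label{sec:maps}

The error of the Brownian approximation is $E_N\defeq p_N-q_N$, for
$N\le\infty$. It vanishes on the boundary, and by (\ref{eq:sym}) it is {\em
odd\/}, meaning that $E_N(z^*)=-E_N(z)$. So it suffices to study it on
\[
H_N\defeq\{z\in T_N: B>C\},\qquad H_\infty\defeq\{0<\varphi<\pi/6\}.
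\]
For finite $N$, this is a triangle with angles $\pi/6,\pi/3,\pi/2$. It
contains lattice points when $N\ge4$.

Let $\mu_N(z)$ be the harmonic measure of the boundary segment $(0,1)$ in
$H_N$, seen from $z$. Since the domains $H_N$ increase and share this
segment,
\begin{equation}
\label{eq:mono}
0<\mu_N\le\mu_{N+1}\le\mu_\infty\qquad\text{on }H_N .
\end{equation}
The inverse Schwarz function of $H_1$ is $\wp^3$. It maps $H_1$ onto the
lower half plane, and behaves like $w^{-6}$ at the origin (see the appendix).
So it takes $(0,1/N)$ to the half-line $(\wp(1/N)^3,\infty)$. In the same
way, $z^{-6}$ maps $H_\infty$ onto the lower half plane. Therefore
\begin{equation}
\label{eq:mu}
\pi\mu_N(z)=\Arg\bigl[\wp(1/N)^3-\wp(z/N)^3\bigr],\qquad
\pi\mu_\infty(z)=\Arg(1-z^{-6}).
\end{equation}

The following identity is the key to the paper.

\begin{lemma}
\label{lem:key}
For $4\le N\le\infty$, at every lattice point of $H_N$,
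\[
Dq_N=\mu_N/2,\qquad\text{and hence}\qquad DE_N=-\mu_N/2 .
\]
\end{lemma}

\pf
For any local branch of the logarithm, a Taylor expansion gives
\begin{equation}
\label{eq:Dlog}
D\Im\log z=\tfrac16\Arg(1-z^{-6}),\qquad |z|>1 .
\end{equation}
This settles the case $N=\infty$. For finite $N$, put $w=z/N$ and $h=1/N$.
Multiply together the three instances $v=h,\rho^2h,\rho^4h$ of the addition
formula (\ref{eq:add}). By the symmetries of $\sigma$ and $\wp$, the result
is
\[
\prod_{j=0}^5\frac{\sigma(w+\rho^jh)}{\sigma(w)}
=\sigma(h)^6\bigl[\wp(h)^3-\wp(w)^3\bigr].
\]
Since $\sigma(h)>0$ and $D$ annihilates linear functions,
Formula~\ref{form:1} and (\ref{eq:mu}) show that
$2\pi Dq_N\equiv\pi\mu_N$ modulo $2\pi$. This holds at all points, lattice or
not, of the convex set $\{A\ge1,\ B\ge C\ge1\}$, and both sides are
continuous there. Both vanish where $B=C$, the left side by (\ref{eq:sym}).
So they are equal.
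\done

The walk can jump over the line $B=C$. Nevertheless, odd functions obey a
minimum principle on $H_N$.

\begin{lemma}
\label{lem:min}
Let $N<\infty$, and let $f$ be an odd real function on the lattice points of
$\overline{T_N}$ other than the vertices. Suppose that $Df\le0$ in $H_N$, and
that $f\ge0$ at those points of $\partial T_N$ where $B>C$. Then $f\ge0$ in
$H_N$, with strict inequality wherever $Df<0$.
\end{lemma}

\pf
A step changes $B-C$ by at most two. So each neighbor of a lattice point
$z\in H_N$ lies in $H_N$, or on $\partial T_N$ with $B>C$, or on the line
$B=C$ (where $f=0$), or else equals $z^*$.

Suppose the minimum of $f$ over $H_N$ is negative, and choose a minimizer $z$
with $C$ as small as possible. Then $f\ge f(z)$ at all neighbors of $z$,
including $z^*$ if it is one. The inequality is strict at $z-\rho$. Hence
$Df(z)>0$, a contradiction. So $f\ge0$. If $f(z)=0$, then $f\ge0$ at all
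neighbors of $z$, and $Df(z)\ge0$.
\done

The function $V$ is odd, and is positive on $H_\infty$. It serves as a
supersolution.

\begin{lemma}
\label{lem:V}
At every lattice point of $H_\infty$, we have $-DV\ge25\,\mu_\infty/2$.
\end{lemma}

\pf
Expanding $(z+\rho^j)^{-5}$ binomially and averaging over $j$ gives
\[
D(\bar zz^{-5})=-5z^{-6}+\sum_{l\ge2}c_lz^{-6l},\qquad
c_l=\binom{6l-2}{4}r^2-\binom{6l-1}{4}.
\]
At lattice points of $H_\infty$ we have $r^2\ge7$, so
$0<c_l<\binom{6l-2}{4}r^2$. Let $S=r^{-6}\sin6\varphi>0$. Taking imaginary
parts, and using $|\sin6l\varphi|\le l\sin6\varphi$ for $l\ge3$, we find
\[
\frac{-DV}{S}\ge5-\frac{420}{r^4}\max(\cos6\varphi,0)
-\sum_{l\ge3}l\binom{6l-2}{4}r^{8-6l}.
\]
When $r^2=7$, the sum begins with $5460/16807$, and each later term is less
than $1/60$ of its predecessor. So the sum is below $0.34$. When $r^2\ge13$,
it is below $0.34\,(7/13)^5<0.02$.

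Only three lattice points of $H_\infty$ have $r^2<21$. They are $2+\rho$,
$3+\rho$ and $3+2\rho$, with $r^2=7,13,19$. At these points $\cos6\varphi$
equals $-143/343$, $253/2197$ and $-5291/6859$, so the middle term is at most
$0.29$ in size. At all other points it is at most $420/441<0.96$. In every
case, $-DV\ge4S$. On the other hand,
\[
\frac{\mu_\infty}{2}\le\frac1{2\pi}\,\frac{S}{1-r^{-6}}
\le\frac{343}{684\pi}\,S<\frac4{25}\,S ,
\]
which completes the proof.
\done

\section{Three Players}
\label{sec:three}

We first determine the sign and size of the error, which settles the
conjecture. We then give an exact formula for it, and extract its leading
term.

\begin{proposition}[Sign and size of the error]
\label{prop:bound}
For $4\le N<\infty$, at every lattice point $z$ of $H_N$,
\[
0<E_N(z)\le E_{N+1}(z)\le E_\infty(z)\le\frac{\sin6\varphi}{25\,r^4}.
\]
\end{proposition}

\pf
Apply Lemma~\ref{lem:min} on $T_N$ three times, using Lemma~\ref{lem:key} and
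(\ref{eq:mono}). The choice $f=E_N$ gives $E_N>0$. The function
$f=E_{N+1}-E_N$ then has nonnegative boundary values where $B>C$, and
$Df=(\mu_N-\mu_{N+1})/2\le0$. So $E_N\le E_{N+1}$. The function $f=V/25-E_N$
also has nonnegative boundary values where $B>C$, and
$Df\le(\mu_N-\mu_\infty)/2\le0$ by Lemma~\ref{lem:V}. So $E_N\le V/25$.
Finally, $E_N(z)\to E_\infty(z)$ as $N\to\infty$.
\done

\begin{corollary}[The Diaconis--Ethier conjecture]
\label{cor:DE}
For three players, let $B,C$ be the initial fortunes of the two losers in the
order $\tau$. For every integer $n\ge2$, each of $|P_x(\tau)-P_{nx}(\tau)|$
and $|P_x(\tau)-Q_x(\tau)|$ is at most
\[
\frac1{25\,(B^2+BC+C^2)^2}\le\frac1{14\,(B+C)^4},
\]
and is also at most $\varepsilon_*<0.0004$. In neither case can
$\varepsilon_*$ be replaced by a smaller constant.
\end{corollary}

\pf
Take $\tau=231$. Since $Q_{nx}=Q_x$, we have
$P_x-P_{nx}=E_N(z)-E_{nN}(nz)$. If $B=C$, both terms vanish. By oddness we
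may therefore assume $B>C$. Both terms are then positive, so their difference
is smaller in size than the larger of them. Proposition~\ref{prop:bound} now
gives the first bound, and $r^2\ge3(B+C)^2/4$ gives its second form.

At $z=2+\rho$, we have $E_N\le E_\infty=\varepsilon_*$ by
Corollary~\ref{cor:value}. At any other lattice point of $H_N$, we have
$r^2\ge13$, so $E_N\le1/4225<\varepsilon_*$. This proves the uniform bound.
To see that it is optimal, take $x=(N-3,2,1)$ and let $N,n\to\infty$.
\done

\noindent
{\it Alternative Proof of the Bound $0.0004$.}
If the optimal constant is not wanted, Formula~\ref{form:2} can be avoided.
Of the six neighbors of $2+\rho$, two lie on the real axis, two lie on the
line $B=C$, one is its mirror image, and one is $3+\rho$. Also
$(2+\rho)^6=-143+180\sqrt3\,i$. So Lemma~\ref{lem:key} reads
\[
7E_\infty(2+\rho)=E_\infty(3+\rho)+\frac3\pi\arctan\frac{180\sqrt3}{117792}
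<\frac1{4225}+0.002528 .
\]
Hence $E_\infty(2+\rho)<0.000395$. The other points are treated as before.
\done

\noindent
{\it Numerical Remark.}
The first nonzero error occurs at $N=4$. Here $P_{1,2,1}(231)=1/14$, while
Formula~\ref{form:1} gives $Q_{1,2,1}(231)\approx0.0710775$. Twice the latter
is the value $0.1421\ldots$ computed by Ferguson~\cite{Ferguson}. The error
is about $0.000351$, which is already close to $\varepsilon_*$.

\medskip
Now extend $E_\infty$ from the wedge $0\le\varphi\le\pi/3$ to all lattice
points, by setting $E_\infty(0)=0$ and $E_\infty(\rho z)=E_\infty(z)$. This
is consistent, since $E_\infty$ vanishes on both sides of the wedge. The
extension satisfies $E_\infty(\bar z)=-E_\infty(z)$ and
$|E_\infty(z)|\le1/(25r^4)$. It is given explicitly by Formula~\ref{form:2}.

\begin{proposition}[Exact formula]
\label{prop:exact}
For positive integers $A,B,C$ with sum $N$, and $z=B+C\rho$,
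\[
P_{A,B,C}(231)=\frac3\pi\arg\sigma(z/N)-\frac CN
+\sum_{\lambda\in\cL}E_\infty(z-N\lambda).
\]
\end{proposition}

\pf
Call the sum $F(z)$. It converges absolutely at every lattice point. It is
$N\cL$-periodic, is invariant under $z\mapsto\rho z$, and changes sign under
conjugation. So it changes sign under each of
\[
z\mapsto\bar z,\qquad z\mapsto\rho^2\bar z,\qquad
z\mapsto N(1+\rho)-\rho\bar z .
\]
These are the reflections in the sides of $T_N$. Hence $F$ vanishes on
$\partial T_N$, as $E_N$ does.

At every lattice point $y$ with $|y|>1$,
\[
DE_\infty(y)=-\frac1{2\pi}\Arg(1-y^{-6}).
\]
Inside the wedge and its rotations, this follows from $Dp_\infty=0$ and
(\ref{eq:Dlog}). On the rays that separate them, both sides vanish by
symmetry.

If $z\in T_N$ is a lattice point, then $|z-N\lambda|>1$ for all
$\lambda\in\cL$. By the Weierstrass product, $\log\sigma(z/N)$ is locally a
convergent sum of terms $\log(z-N\lambda)$, each corrected by a polynomial in
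$z$ of degree at most two. Such polynomials are annihilated by $D$. So
Formula~\ref{form:1} and (\ref{eq:Dlog}) give
\[
Dq_N(z)=\frac1{2\pi}\sum_{\lambda\in\cL}\Arg\bigl(1-(z-N\lambda)^{-6}\bigr)
=-DF(z).
\]
Thus $D(F-E_N)=0$ in $T_N$, and $F=E_N$ by the maximum principle.
\done

\begin{proposition}[The leading term]
\label{prop:lead}
Uniformly in $N$ and in the lattice points $z$ of $T_N$,
\[
E_N(z)=N^{-4}K(z/N)+O(|z|^{-6}),
\]
where
\begin{equation}
\label{eq:K}
K(w)\defeq\frac1{20\pi}\Im\left\{\wp(w)\wp'(w)
\Bigl[\bar w-\frac{3\sqrt3}{2\pi}\,\zeta(w)\Bigr]
-\frac{3\sqrt3}{\pi}\,\wp(w)^3\right\}.
\end{equation}
The function $K$ is odd, and is strictly positive on $H_1$. In particular,
for fixed $x=(A,B,C)$ with $B\ne C$, the quantity
$n^4[P_{nx}(231)-Q_x(231)]$ has a finite nonzero limit as $n\to\infty$.
\end{proposition}

\pf
Insert (\ref{eq:asym}) in Proposition~\ref{prop:exact}. For $\lambda\ne0$, we
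have $|z-N\lambda|\ge N(|\lambda|-1)\ge|z|\,(|\lambda|-1)$, so the error
terms sum to $O(|z|^{-6})$. The expansion follows, with
\[
K=-\frac{\Im G}{10\pi},\qquad
G(w)\defeq\sum_{\lambda\in\cL}\frac{\overline{w-\lambda}}{(w-\lambda)^5}.
\]
This $K$ is odd.

To evaluate $G$, put $\gamma=3\sqrt3/(2\pi)$. By (\ref{eq:quasi}), the
function $\bar w-\gamma\zeta(w)$ is $\cL$-periodic. Also
$\sum(w-\lambda)^{-5}=-\wp'''/24=-\wp\wp'/2$. Hence
\[
G+\tfrac12\wp\wp'\,(\bar w-\gamma\zeta)
=-\sum_{\lambda\ne0}\frac{\bar\lambda}{(w-\lambda)^5}
-\frac\gamma2\,\wp\wp'\zeta
\]
is periodic and meromorphic, with poles only on $\cL$. It is invariant under
$w\mapsto\rho w$, and is asymptotic to $\gamma w^{-6}$ at the origin. So it
equals $\gamma\wp^3$ plus a constant. The constant is real, by symmetry under
conjugation. This proves (\ref{eq:K}).

By Proposition~\ref{prop:bound}, $K\ge0$ at the rational points of $H_1$, and
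hence on all of $H_1$. From (\ref{eq:K}),
\[
\Delta K=\frac1{5\pi}\Im(\wp\wp')'=\frac2\pi\Im\wp^3<0\qquad\text{on }H_1 .
\]
So $K$ has no local minimum in $H_1$, and cannot vanish there.
\done

\section{Four or More Players}
\label{sec:more}

For general $k$, regard $P=P_x(\tau)$ and $Q=Q_x(\tau)$ as functions of $x$,
extended to the open facets by their boundary values. Lattice points are now
points with integer coordinates. We have $DP=0$ in $\Sigma_N$, where
\[
Df(x)\defeq\frac1{k(k-1)}\sum_{i\ne j}f(x+{\bf e}_i-{\bf e}_j)-f(x).
\]
With $L_l\defeq\sum_{i<j}(\partial_i-\partial_j)^l$, Taylor's formula reads
\begin{equation}
\label{eq:taylor}
k(k-1)\,D=L_2+\tfrac1{12}L_4+\text{(terms of order six and higher)} .
\end{equation}
The operator $L_2$ is $k$ times the Laplacian of the hyperplane containing
$\Sigma_N$.

Let $d(x)\defeq\min_{i<j}(x_i+x_j)$. Put $m=k-1$ and $\nu=e^{i\alpha}$, where
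$\alpha=\arccos(1/m)$ is the dihedral angle of the simplex. On functions of
only two coordinates $a,b$,
\begin{equation}
\label{eq:two}
L_l=(\partial_a-\partial_b)^l+(m-1)(\partial_a^l+\partial_b^l),
\qquad l=2,4 .
\end{equation}
Since $\nu+\nu^{-1}=2/m$, the operator $L_2$ acts on such functions as a
positive multiple of the Laplacian in the complex variable $a+\nu b$.

\begin{lemma}
\label{lem:reg}
$Q$ is smooth on $\{x\in\overline{\Sigma_N}:d(x)>0\}$. Its derivatives of
order $l$ there are $O(d^{-l})$, with constants depending only on $k$ and
$l$.
\end{lemma}

\pf
We use induction on $k$, the case $k=2$ being clear. Let $d=d(x)$, and
suppose $x_1$ is the smallest coordinate. The others are at least $d/2$. So
the ball of radius $d/4$ about $x$ meets no facet other than $x_1=0$. On the
part of that facet inside the ball, any two of the remaining coordinates sum
to at least $d/2$. By induction, the boundary values there have derivatives
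of order $l$ that are $O(d^{-l})$.

If $x$ is at distance at least $d/16$ from this facet, apply the interior
estimates for harmonic functions, using $0\le Q\le1$. Otherwise, rescale the
half-ball of radius $d/8$ about the projection of $x$ to unit size, and apply
the boundary Schauder estimate (Ref.~\cite{GT}, Chap.~6). This states that a
harmonic function on a unit half-ball, continuous up to the flat face, is
bounded in $C^l$ on the concentric half-ball of radius $1/2$ in terms of its
supremum and the $C^{l+1}$ norm of its values on the flat face.
\done

\begin{proposition}[Upper bound]
\label{prop:upper}
For each $k$ there is a constant $c_k$ such that, for all positive integer
fortunes $x$ and all orders $\tau$,
\[
|P_x(\tau)-Q_x(\tau)|\le c_k\,d(x)^{-2}.
\]
\end{proposition}

\pf
We use induction on $k$, starting from $c_2=0$. Let $k\ge3$. Below, $c$
denotes positive constants that depend only on $k$.

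At a lattice point $x\in\Sigma_N$ we have $d(x)\ge2$, and along each step
from $x$ we have $d\ge d(x)-1\ge d(x)/2$. Since $L_2Q=0$, Taylor's formula
and Lemma~\ref{lem:reg} give $|D(P-Q)|=|DQ|\le c\,d^{-4}$. The walk first
leaves $\Sigma_N$ at a point with exactly one zero coordinate. At such
points $|P-Q|\le c_{k-1}d^{-2}$, by induction.

To construct a supersolution, let $R=|a+\nu b|^2=a^2+b^2+2ab/m$. If $g(a,b)$
is a quadratic form, then $L_2(g/R^2)=(L_2g)/R^2$. Indeed, $g$ is a harmonic
quadratic form plus a multiple of $R$, and the identity is immediate for
each. By (\ref{eq:two}), $L_2R=4m-4/m$ and $L_2(ab)=-2$. So
\[
W(a,b)\defeq\frac{R+2m\,ab}{R^2}\qquad\text{satisfies}\qquad
L_2W=-\frac4{mR^2}.
\]
On the closed quadrant, $W$ is comparable to $(a+b)^{-2}$, and its fourth
derivatives are $O((a+b)^{-6})$. By (\ref{eq:taylor}), it follows that
$DW\le-c\,(a+b)^{-4}$ once $a,b\ge1$ and $a+b$ is large. Hence, for a large
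enough constant $\ell=\ell(k)$, the function
\[
\Phi(x)\defeq\sum_{i<j}W(x_i+\ell,x_j+\ell)
\]
satisfies $D\Phi\le-c\,d^{-4}$ at all lattice points of $\Sigma_N$. It is
comparable to $d^{-2}$ wherever $d\ge1$. For a large constant $M=M(k)$, both
functions $M\Phi\pm(P-Q)$ therefore satisfy $Df\le0$, and are nonnegative
where the walk exits. By the minimum principle, $|P-Q|\le M\Phi$.
\done

\begin{proposition}[Lower bound]
\label{prop:lower}
Let $k\ge4$. For every order $\tau$ and every nonempty open set
$U\subset\Sigma_1$,
\[
\liminf_{N\to\infty}\ N^2\max_{x\in NU\cap\mathbb{Z}^k}
|P_x(\tau)-Q_x(\tau)|>0 .
\]
\end{proposition}

\pf
Take $\tau=12\cdots k$. Suppose that the maximum is $o(N^{-2})$ along some
sequence of values of $N$. Let $\psi$ be smooth with compact support in $U$,
and put $\psi_N(x)=\psi(x/N)$. The operator $D$ is symmetric, $DP=0$, and
$D\psi_N=O(N^{-2})$. So along the sequence,
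\[
\sum_x\psi_N\,DQ=\sum_x(D\psi_N)(Q-P)=o(N^{k-5}).
\]
By (\ref{eq:taylor}), the left-hand side divided by $N^{k-5}$ tends to a
nonzero multiple of $\int_{\Sigma_1}\psi\,L_4Q$. Hence $L_4Q=0$ on $U$, and
by analyticity on all of $\Sigma_1$.

Now magnify near a point $y\in\partial\Sigma_1$ with $y_1=y_2=0$ and
$y_3,\dots,y_k>0$. That is, consider $v\mapsto Q(y+\delta v)$ as
$\delta\to0$, on the wedge $\{v:\sum v_i=0,\ v_1,v_2>0\}$. By
Lemma~\ref{lem:reg}, a subsequence converges with all derivatives, locally
uniformly up to the two open faces of the wedge. The limit is bounded,
harmonic, and annihilated by $L_4$. It vanishes on the face $v_2=0$. On the
face $v_1=0$, it equals the Brownian probability $\kappa$ that $k-2$ players
with fortunes $y_3,\dots,y_k$ finish in the order $3\cdots k$. This is
positive, by induction and the strong maximum principle.

Brownian motion almost surely leaves the wedge through an open face, so these
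boundary values determine the limit. It is
$(\kappa/\alpha)\Im\log(v_1+\nu v_2)$. However, by (\ref{eq:two}) and
$\nu+\nu^{-1}=2/m$,
\begin{align*}
L_4\log(v_1+\nu v_2)
&=-6\,\frac{(1-\nu)^4+(m-1)(1+\nu^4)}{(v_1+\nu v_2)^4}\\
&=\frac{12\,(m-1)(m-2)}{m}\,\frac{\nu^2}{(v_1+\nu v_2)^4}.
\end{align*}
For $m\ge3$, the imaginary part of this does not vanish identically, which is
a contradiction.
\done

The factor $m-2=k-3$ in the last formula shows how the three-player game
escapes this obstruction.

\appendix
\renewcommand{\theequation}{\thesection\arabic{equation}}
\setcounter{equation}{0}

\section{Equianharmonic Elliptic Functions}

The general facts used here can be found in Ref.~\cite{WW}, Chap.~20. The
lattice $\cL=(1+\rho)\mathbb{Z}[\rho]$ has shortest vectors of length
$\sqrt3$, and its cells have area $3\sqrt3/2$. The function $\sigma$ is given
by
\[
\sigma(w)=w\prod_{\lambda\in\cL\setminus\{0\}}
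\Bigl(1-\frac w\lambda\Bigr)
\exp\Bigl(\frac w\lambda+\frac{w^2}{2\lambda^2}\Bigr),
\]
and $\zeta=\sigma'/\sigma$, $\wp=-\zeta'$. Since $\cL$ is invariant under
conjugation and under multiplication by $\rho$, all three functions commute
with conjugation, and
\[
\sigma(\rho w)=\rho\,\sigma(w),\qquad
\zeta(\rho w)=\rho^{-1}\zeta(w),\qquad
\wp(\rho w)=\rho^{-2}\wp(w).
\]
It follows that $g_2=0$. So $(\wp')^2=4\wp^3-g_3$ with $g_3$ real, and
$\wp''=6\wp^2$.

For $\lambda\in\cL$, we have
\begin{equation}
\label{eq:quasi}
\begin{gathered}
\zeta(w+\lambda)=\zeta(w)+\eta(\lambda),\qquad
\eta(\lambda)=\frac{2\pi}{3\sqrt3}\,\bar\lambda,\\
\sigma(w+\lambda)=\pm e^{\eta(\lambda)(w+\lambda/2)}\sigma(w),
\end{gathered}
\end{equation}
with the minus sign unless $\lambda\in2\cL$. The value of $\eta$ is found as
follows. It is additive and satisfies
$\eta(\rho\lambda)=\bar\rho\,\eta(\lambda)$, so it is a multiple of
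$\bar\lambda$. By Legendre's relation, the multiplier is $\pi$ divided by the
cell area. The addition formula is
\begin{equation}
\label{eq:add}
\frac{\sigma(w+v)\,\sigma(w-v)}{\sigma(w)^2\,\sigma(v)^2}=\wp(v)-\wp(w).
\end{equation}

The function $\wp^3$ has degree six on $\mathbb{C}/\cL$, and is invariant
under the six rotations $w\mapsto\rho^jw$. So it identifies the quotient of
the torus by these rotations with the Riemann sphere. The triangle $H_1$ and
its mirror image together form a fundamental domain for this quotient. Each
side of $H_1$ lies on a mirror line of $\cL$, on which $\wp^3$ is real or
infinite. Hence $\wp^3$ maps $H_1$ conformally onto a half plane, and maps
its boundary bijectively onto $\mathbb{R}\cup\{\infty\}$. It is the lower
half plane, because $\wp^3\sim w^{-6}$ at the origin.

\end{document}
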